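\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Bx}{\mathsf B}
\newcommand{\Lo}{\mathsf L}
\newcommand{\Nb}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\vol}{vol}
\newcommand{\subpart}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Box complexes, cliques,\\ and a logarithmic $K_{\ell,m}$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K_{\ell,m}$-theorem of Csorba, Lange, Schurr, and Wa{\ss}mer bounds the $\Z_2$-index of the box complex of a
graph without $K_{\ell,m}$ by $\ell+m-3$. We prove the bound $O(\ell\lambda+\omega\lambda^2)$, where $\omega$ is the
clique number and $\lambda=1+\log(1+\frac{m}{\ell+\omega})$. It does not depend on the number of nodes or on their
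degrees. For $\ell\ge\omega\lambda$ it is optimal up to a factor $O(\log \ell)$. We also show that for $m\ge\ell+3$
the original bound is attained only by graphs that contain $K_{\ell+m-1}$.
\end{abstract}

\section{Introduction}

The box complex $\Bx(G)$ gives the inequality $\chi(G)\ge\ind\Bx(G)+2$, a strong form of Lov\'asz's topological
bound on the chromatic number~\cite{L,MZ}. This bound can be large only in the presence of complete bipartite
subgraphs. Extending a result of Walker~\cite{W}, Csorba, Lange, Schurr, and Wa{\ss}mer~\cite{CLSW} proved that a
graph without a subgraph $K_{\ell,m}$ satisfies
\begin{equation}\label{eq:old}
  \ind\Bx(G)\le \ell+m-3 .
\end{equation}
Equality holds for $K_{\ell+m-1}$, so a better bound has to take cliques into account.

Later work added colors to the conclusion of this $K_{\ell,m}$-theorem, see Simonyi and Tardos~\cite{ST}, Alishahi,
Hajiabolhassan, and Meunier~\cite{AHM}, and the survey~\cite{DM}. The subgraphs found there still have size linear in
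the index. Frick, Hosseini, and Vasileuski~\cite{FHV} bound the index of a general $\Z_2$-complex by a combinatorial
height. A related problem asks for the total number of vertices needed to triangulate $\R P^d$. Here Adiprasito,
Avvakumov, and Karasev~\cite{AAK} gave a subexponential construction, and a recent superpolynomial lower bound is
reported in~\cite{GSY} (reference [FHM$^+$26] there). Excluding $K_{\ell,m}$ with $\ell\ge2$, however, limits neither
the size of a graph nor its degrees.

In section~\ref{sec:main} we show that the linear dependence on $m$ in~\eqref{eq:old} is caused by large cliques
alone: if $G$ has no $K_{\ell,m}$ and clique number at most $\omega$, then
\[
  \ind\Bx(G)\le 900\,(\ell\lambda+\omega\lambda^2),
  \qquad\text{where}\quad \lambda:=1+\log\Bigl(1+\frac m{\ell+\omega}\Bigr).
\]
Thus a triangle-free graph of large index $d$ contains, for each $\ell\le cd$, a set of $\ell$ nodes with at least
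$\ell\exp(c\min\{d/\ell,\sqrt d\})$ common neighbors, where $c>0$ is absolute. From~\eqref{eq:old} one gets
$d+2-\ell$ common neighbors. The proof applies Morse theory to a function on pairs of weighted node sets, which is
introduced in section~\ref{sec:weights}.

In section~\ref{sec:lower} we construct graphs whose index has order at least
$\ell\lambda/\log(2\ell)+\omega\lambda^{3/2}$. So both terms of the bound are needed, although the factor
$\log(2\ell)$ and the exact exponent between $3/2$ and $2$ remain open. Finally, section~\ref{sec:brooks} determines
the graphs with equality in~\eqref{eq:old} for all $m\ge\ell+3$, in analogy with Brooks' theorem.

\section{Preliminaries}

We collect the notation and the known results that we use; see~\cite{M} for background. Logarithms are natural, and
$[n]=\{1,\dots,n\}$.

\subpart{Graphs}
Graphs are finite and simple and have at least one edge. The set of nodes of $G$ is $V$. For $A\subseteq V$ we write
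$\CN(A)$ for the set of nodes adjacent to all of $A$. We call $A$ \emph{closed} if $A$ and $\CN(A)$ are nonempty and
$\CN(\CN(A))=A$. On closed sets, $\CN$ is an involution that reverses inclusions. Subgraphs need not be induced.

Let $M$ be the $V\times V$ matrix with $M_{uv}=0$ if $uv$ is an edge and $M_{uv}=1$ otherwise, so $M_{uu}=1$. For
$x\in\R_{\ge0}^V$ put $|x|=\sum_u x_u$. If $G$ has clique number at most $\omega$, the theorem of Motzkin and
Straus~\cite{MS} states that
\begin{equation}\label{eq:MS}
  x^TMx\ge |x|^2/\omega .
\end{equation}

\subpart{$\Z_2$-spaces}
The \emph{index} $\ind X$ of a space with a free involution is the least $d$ for which there is a $\Z_2$-map
$X\to S^d$, and $\ind\emptyset=-1$. A $\Z_2$-map $X\to Y$ implies $\ind X\le\ind Y$. We have $\ind S^d=d$, and for
simplicial complexes $\ind X\le\dim X$ and $\ind(X*Y)\le\ind X+\ind Y+1$.

\subpart{Complexes of a Graph}
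The \emph{neighborhood complex} $\Nb(G)$ consists of the sets $A$ with $\CN(A)\ne\emptyset$. The \emph{box complex}
$\Bx(G)$ consists of the sets $A\uplus B=(A\times\{0\})\cup(B\times\{1\})$ with $A,B\in\Nb(G)$ and
$A\subseteq\CN(B)$. Its involution exchanges the two copies of $\Nb(G)$, the \emph{shores}. The \emph{Lov\'asz complex}
$\Lo(G)$ consists of the chains $\A=(A_1\subset\dots\subset A_p)$ of closed sets, with involution $\CN$.
By~\cite{CLSW}, $\ind\Bx(G)=\ind\Lo(G)$, and $\dim\Lo(G)\le\ell+m-3$ if $G$ has no $K_{\ell,m}$.

\subpart{Morse Theory}
We need the following standard fact.

\begin{lemma}\label{lem:morse}
Let $\Psi$ be a smooth invariant function on a manifold without boundary that has a smooth free involution. Let $c$ be
a regular value such that $X=\{\Psi\ge c\}$ is compact. If the Hessian of $\Psi$ has at most $r$ nonnegative
eigenvalues at every critical point in $X$, then $\ind X\le r$.
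\end{lemma}

\begin{proof}
We may take $r$ to be an integer. On $X/\Z_2$ the critical set of $-\Psi$ is compact and misses the boundary. A
$C^2$-small perturbation in the interior turns $-\Psi$ into a Morse function whose critical points are close to the
old ones. Being positive definite on a subspace of codimension $r$ is an open condition, so all Morse indices are at
most $r$. Hence $X/\Z_2$ is homotopy equivalent to a CW complex of dimension at most $r$, see~\cite[\S\S3,~6]{Mi}. The
map $X/\Z_2\to\R P^\infty$ that classifies the double cover can therefore be deformed into $\R P^r$. It then lifts to
a $\Z_2$-map $X\to S^r$.
\end{proof}

\section{Weighted Pairs and the Central Subcomplex}
\label{sec:weights}

Let $G$ have no $K_{\ell,m}$ and clique number at most $\omega$, where $\omega\ge2$. With $\lambda$ as in the
introduction, put
\[
  k:=4(\ell+\omega),\qquad \beta:=5(\ell+\omega\lambda)\ge15,\qquad \delta:=e^{-\beta}.
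\]

\subpart{Weighted Pairs}
We replace node sets by points of the polytope
\[
  P:=\{x\in\R^V \mid 0\le x_u\le 1/k \text{ for all } u,\ |x|\le1\}.
\]
The group $\Z_2$ acts on $P\times P$ by exchanging the factors. Define
\begin{align*}
  h(x)&:=-\sum_u x_u\log(kx_u+\delta),\\
  \Phi(x,y)&:=h(x)+h(y)-6\beta\,(2-|x|-|y|)-64\beta\,x^TMy .
\end{align*}
The invariant function $\Phi$ is modeled on the mean-field free energy of statistical mechanics. It rewards entropy,
and it penalizes missing weight and missing edges. The cutoff $\delta$ and the cap $1/k$ will make all estimates
independent of $|V|$.

\subpart{Near Nodes}
The number $(My)_u$ is the weight that $y$ puts on non-neighbors of $u$. We call $u$ \emph{near} $y$ if
$(My)_u\le1/8$. The excluded subgraph enters the upper bound only through the next lemma.

\begin{lemma}\label{lem:near}
Let $y\in P$ with $|y|\ge1/2$. Then at most $2^\ell m$ nodes are near $y$, and
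\[
  \sum_{u\text{ near }y}e^{-8\beta(My)_u}\le m .
\]
\end{lemma}

\begin{proof}
Draw $\ell$ distinct nodes one after another, each with probability proportional to $y$ among the nodes not yet
drawn. The remaining weight is always at least $1/2-\ell/k\ge1/4$. Let $u$ be near $y$ and $a=(My)_u$. Whatever was
drawn before, the next node is a non-neighbor of $u$ with probability at most $4a$. So $u$ is adjacent to all $\ell$
nodes with probability at least $(1-4a)^\ell\ge2^{-8\ell a}$, where we use $0\le a\le1/8$. Any $\ell$ nodes have fewer
than $m$ common neighbors. Taking expectations gives $\sum_{u\text{ near }y}2^{-8\ell(My)_u}\le m$. Each term of this
sum is at least $2^{-\ell}$ and at least $e^{-8\beta(My)_u}$.
\end{proof}

\begin{lemma}\label{lem:level}
If $\Phi(x,y)\ge-2$, then $|x|,|y|\ge1/2$, $\;x^TMy\le\lambda/(24\beta)$, and $x\neq y$.
\end{lemma}

\begin{proof}
Since $h\le\beta$ on $P$, we have $6\beta(2-|x|-|y|)\le2\beta+2\le3\beta$. This gives $|x|,|y|\ge1/2$.
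Write $q=x^TMy$ and $a_u=(My)_u$. Jensen's inequality, with the weights $x_u$ and one further weight $1-|x|$, yields
\[
  h(x)-8\beta q=\sum_u x_u\log\frac{e^{-8\beta a_u}}{kx_u+\delta}
  \le\log\Bigl(1-|x|+\sum_u\frac{x_u\,e^{-8\beta a_u}}{kx_u+\delta}\Bigr).
\]
By Lemma~\ref{lem:near}, the nodes near $y$ contribute at most $m/k$ to the last sum. Any other node $u$ has
$e^{-8\beta a_u}\le\delta$ and contributes at most $x_u$. Hence $h(x)-8\beta q\le\log(1+m/k)\le\lambda-1$, and the
same holds for $h(y)$. It follows that
\[
  -2\le\Phi(x,y)\le2(\lambda-1)+16\beta q-64\beta q,
\]
that is, $q\le\lambda/(24\beta)$. In particular $q\le1/(120\omega)$. If $x=y$, then~\eqref{eq:MS} would give
$q\ge1/(4\omega)$.
\end{proof}

\subpart{Central Subcomplex}
Let $\Lo_k(G)$ be the subcomplex of $\Lo(G)$ induced by the closed sets $A$ with $|A|\ge k$ and $|\CN(A)|\ge k$. It is
invariant under $\CN$.

\begin{lemma}\label{lem:central}
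We have $\ind\Lo(G)\le\ind\Lo_k(G)+2k-2$. Moreover, there is a $\Z_2$-map from $\Lo_k(G)$ to the interior of
$P\times P$ such that $\Phi>-1$ on its image.
\end{lemma}

\begin{proof}
A chain of closed sets has at most $k-1$ members with $|A|<k$ and at most $k-1$ members with $|\CN(A)|<k$. So the
vertices outside $\Lo_k(G)$ induce an invariant subcomplex of dimension at most $2k-3$. The join of this subcomplex
with $\Lo_k(G)$ contains $\Lo(G)$, which proves the first claim.

Let $\pi_A$ be the uniform probability vector on $A$. Send the barycenter of a chain $A_1\subset\dots\subset A_p$ of
$\Lo_k(G)$ to $(\pi_{A_1},\pi_{\CN(A_p)})\in P\times P$, and extend linearly over the barycentric subdivision. This is
a $\Z_2$-map. Consider a simplex of the subdivision whose smallest chain is $A_1\subset\dots\subset A_p$. For every
point $(x,y)$ in its image, $x$ is supported in $A_1$ and $y$ in $\CN(A_p)\subseteq\CN(A_1)$. Thus $x^TMy=0$ and
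$|x|=|y|=1$, so $\Phi(x,y)\ge-2\log(1+\delta)>-1$. Now move the image slightly towards an interior point of the form
$(x_0,x_0)$.
\end{proof}

\section{The Logarithmic $K_{\ell,m}$-Theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a graph without a subgraph $K_{\ell,m}$ and with clique number at most $\omega$, and let
$\lambda=1+\log(1+\frac m{\ell+\omega})$. Then
\[
  \ind\Bx(G)\le900\,(\ell\lambda+\omega\lambda^2).
\]
\end{theorem}

One can always take $\omega\le\ell+m-1$, and then the right side is $O(\ell+m)$. It is $o(m)$ as soon as
$\ell+\omega=o(m)$. For $\ell=1$ we obtain $\ind\Bx(G)=O(\omega\log^2\Delta)$ for graphs of maximum degree
$\Delta\ge2$. We have not optimized the constant.

\begin{proof}
We keep the notation of section~\ref{sec:weights}. On the interior of $P$ the function
\[
  \psi(x):=\sum_u\log x_u+\sum_u\log(1/k-x_u)+\log(1-|x|)
\]
is negative, all its terms are concave, and it tends to $-\infty$ at the boundary. Put
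$\Psi(x,y):=\Phi(x,y)+\tau\psi(x)+\tau\psi(y)$. We choose $\tau>0$ so small that $\Psi>-1$ on the compact image of the
map in Lemma~\ref{lem:central}, and that
\begin{equation}\label{eq:eps}
  \eps:=2^\ell m\delta/k+|V|\tau\le\tfrac14e^{-2-4\beta/5}.
\end{equation}
This is possible because $m/k<\frac14e^{\lambda-1}$ and $\ell+\lambda-1\le\beta/5-2$.

Since $\Psi\le\Phi$, Lemma~\ref{lem:level} applies on the open set $\{\Psi>-2\}$. In particular the action is free
there. By Sard's theorem $\Psi$ has a regular value $c\in(-2,-1)$. The set $X=\{\Psi\ge c\}$ is compact, and
$\ind\Lo_k(G)\le\ind X$. In view of Lemma~\ref{lem:morse} we fix a critical point $(x,y)\in X$ and estimate the
Hessian there.

The summand $\varphi(s)=-s\log(ks+\delta)$ of $h$ satisfies
\[
  \varphi'(s)\le\beta,\qquad
  \varphi''(s)=-\frac k{ks+\delta}-\frac{k\delta}{(ks+\delta)^2}\le-\frac1{s+\delta/k}.
\]
If $u$ is not near $y$, then
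\[
  0=\frac{\partial\Psi}{\partial x_u}\le\beta+6\beta-64\beta(My)_u+\frac\tau{x_u}\le-\beta+\frac\tau{x_u}.
\]
Hence $x_u\le\tau$, and the term $\tau\log x_u$ has second derivative at most $-1/\tau$. Define
\[
  p_u:=\begin{cases}x_u+\delta/k&\text{if $u$ is near $y$,}\\ \tau&\text{otherwise,}\end{cases}
\]
and define $p'$ in the same way with $x$ and $y$ exchanged. As a quadratic form in $(\xi,\eta)\in\R^V\times\R^V$, the
Hessian of $\Psi$ at $(x,y)$ is then at most
\[
  -\sum_u\frac{\xi_u^2}{p_u}-\sum_v\frac{\eta_v^2}{p'_v}-128\beta\,\xi^TM\eta .
\]
After rescaling the coordinates this form becomes $-\xi^T\xi-\eta^T\eta-2\xi^TN\eta$, where
$N_{uv}=64\beta\sqrt{p_up'_v}\,M_{uv}$. Its eigenvalues are $-1\pm\sigma_i$, where the $\sigma_i$ are the singular
values of $N$. So the number of nonnegative eigenvalues of the Hessian is at most
\[
  \#\{i\mid\sigma_i\ge1\}\le\sum_i\sigma_i^2=\sum_{u,v}N_{uv}^2=(64\beta)^2\,p^TMp' .
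\]
By Lemma~\ref{lem:near} we have $p\le x+z$ and $p'\le y+z'$ for nonnegative vectors $z,z'$ with
$|z|,|z'|\le\eps\le1$. Therefore $p^TMp'\le x^TMy+3\eps$. Lemma~\ref{lem:level}, \eqref{eq:eps}, and $\beta\ge15$ give
\[
  (64\beta)^2\,p^TMp'\le\tfrac{4096}{24}\beta\lambda+3072\,\beta^2e^{-2-4\beta/5}\le171\beta\lambda+1 .
\]
Thus $\ind X\le171\beta\lambda+1$. With Lemma~\ref{lem:central} we conclude that
\[
  \ind\Bx(G)\le171\beta\lambda+2k=855(\ell\lambda+\omega\lambda^2)+8(\ell+\omega).\qedhere
\]
\end{proof}

\section{Graphs of Large Index without $K_{\ell,m}$}
\label{sec:lower}

For $1\le\ell\le m$ and $2\le\omega\le\ell+m-1$, let $f(\ell,m,\omega)$ be the largest value of $\ind\Bx(G)+2$ among
the graphs without $K_{\ell,m}$ and with clique number at most $\omega$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that
\[
  f(\ell,m,\omega)\ge c\,\Bigl(\ell+\frac{\ell\log m}{\log(2\ell)}+\omega\lambda^{3/2}\Bigr).
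\]
\end{theorem}

Since $\lambda\le1+\log m$, Theorem~\ref{thm:main} is sharp up to a factor $O(\log\ell)$ if $\ell\ge\omega\lambda$,
and up to a factor $O(\log(2\ell)+\sqrt\lambda)$ in all cases. The two theorems also show that $f(\ell,m,\omega)$ has
the order $\ell+m$ of~\eqref{eq:old} exactly when $m=O(\ell+\omega)$.

We give one construction for each term. Two of them use the following standard observation (compare~\cite{STV}).
\begin{itemize}
\item[$(*)$] Let $(U_v)_{v\in V}$ be an open cover of $S^d$ such that $u$ and $v$ are adjacent whenever
$U_u\cap-U_v\ne\emptyset$. Then $\ind\Bx(G)\ge d$.
\end{itemize}
Indeed, a subordinate partition of unity $(\alpha_v)$ gives the $\Z_2$-map $S^d\to\Bx(G)$ that sends $\theta$ to
$\frac12\sum_v\alpha_v(\theta)\,(v,0)+\frac12\sum_v\alpha_v(-\theta)\,(v,1)$.

\subpart{Degenerate Graphs}
The first construction is a variant of those of Zykov and Mycielski. A graph is \emph{$j$-degenerate} if each of its
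subgraphs has a node of degree at most $j$.

\begin{lemma}\label{lem:deg}
For each $d\ge0$ there is a triangle-free $(d+1)$-degenerate graph $G_d$ with a $\Z_2$-map $S^d\to\Bx(G_d)$.
\end{lemma}

\begin{proof}
Let $G_0=K_2$. To obtain $G_{d+1}$ from $G_d$, add a node $z$ and, for each nonempty $A\in\Nb(G_d)$ with
$|A|\le d+1$, a node with neighborhood $A\cup\{z\}$. These neighborhoods are independent sets of size at most $d+2$.
So $G_{d+1}$ is triangle-free and $(d+2)$-degenerate.

Every box complex collapses to its first shore: treat the nonempty sets $B$ of the neighborhood complex in order of
decreasing size, and observe that $\emptyset\uplus B$ is at its turn a free face of $\CN(B)\uplus B$. Hence the map
$S^d\to\Bx(G_d)$ is homotopic to a map into the $d$-skeleton of $\Nb(G_d)$. The complex $\Nb(G_{d+1})$ contains the
cone over this skeleton with apex $z$. So the map extends in $\Bx(G_{d+1})$ over one hemisphere of $S^{d+1}$, and by
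symmetry over the other.
\end{proof}

\subpart{Random Cubes}
The second construction is a random Borsuk graph; Kahle and Martinez-Figueroa~\cite{KM} studied such graphs on round
spheres of fixed dimension. We let the dimension grow and use the maximum norm $\|\cdot\|$, for which complete
bipartite subgraphs are easy to describe.

\begin{lemma}\label{lem:cubes}
For each integer $g\ge3$ there is an integer $C_g$ with the following property. For all integers $\ell,t\ge1$ there
is a graph $G$ with $\ind\Bx(G)\ge t\ell$ that has no odd cycle of length at most $g$ and no $K_{\ell,m}$ with
$m=(2\ell)^{C_gt}$.
\end{lemma}

\begin{proof}
Put $d=2t\ell$ and $\rho=8d\log(2gd)$. Let $V$ be a Poisson point process of intensity $\rho$ in
$\{u\in\R^d\mid g/2\le\|u\|\le g\}$, and join $u$ and $v$ if $\|u+v\|<1$. For a closed walk $u_1,\dots,u_j$ of odd
length we have $2u_1=(u_1+u_2)-(u_2+u_3)+\dots+(u_j+u_1)$, so $g\le2\|u_1\|<j$.

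Every point of the sphere $\Sigma=\{\|\theta\|=g-1\}$ is within distance $1/(2d)$ of a point of
$\Sigma\cap\frac1d\Z^d$. There are at most $(2gd)^d$ such grid points. The open cube of side $1-1/d$ centered at one
of them has volume at least $1/4$. So all these cubes meet $V$, except with probability at most
$(2gd)^de^{-\rho/4}<1/4$. In that case the sets $U_v=\{\theta\in\Sigma\mid\|\theta-v\|<1/2\}$ cover $\Sigma$, and
$(*)$ gives $\ind\Bx(G)\ge d-1\ge t\ell$.

Consider the axis-parallel boxes in $[-g,g]^d$ with corners in $\frac1\ell\Z^d$. There are at most
$W=(3g\ell)^{2d}$ of them. A box $R$ contains $j$ or more nodes with probability at most $(e\rho\vol(R)/j)^j$. By the
union bound, the following holds with probability at least $1/2$: for $j\in\{\ell,m\}$, each of these boxes with $j$
or more nodes satisfies
\begin{equation}\label{eq:vol}
  e\rho\vol(R)\ge j\,(4W)^{-1/j}\ge j\,(4W)^{-1/\ell}.
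\end{equation}
Fix $V$ with this property and the covering property.

Suppose that $A$ and $B$ are the sides of a $K_{\ell,m}$. In each coordinate, the sums $u+v$ with $u\in A$ and
$v\in B$ lie in $(-1,1)$, so the widths of $A$ and $B$ add up to less than $2$. Rounding outwards, we find boxes
$R\supseteq A$ and $R'\supseteq B$ of the above kind whose side lengths add up to at most $2+4/\ell$ in each
coordinate. Hence $\vol(R)\vol(R')\le(1+2/\ell)^{2d}\le e^{8t}$. Now~\eqref{eq:vol} gives
\[
  \ell m\le16\,e^{2+8t}\rho^2\,(3g\ell)^{8t}.
\]
As $\rho\le64gt^2\ell^2$, the right side is less than $(2\ell)^{C_gt}$ if $C_g$ is large enough in terms of $g$. This
is a contradiction.
\end{proof}

\subpart{Small Graphs}
In the third construction a node records a few coordinates of a point, in such a way that any three nodes have a
recorded coordinate in common. Describing one block of coordinates fully and the other blocks by single
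representatives is an idea from~\cite{AAK}.

\begin{lemma}\label{lem:small}
There is a constant $C$ such that for all integers $b,r\ge1$ some graph $G$ with at most $re^{Cb^2}$ nodes and clique
number at most $2r$ has $\ind\Bx(G)\ge rb^3-1$.
\end{lemma}

\begin{proof}
Let first $r=1$. For $\theta\in\R^{[b]\times[b]\times[2b]}$ put $\mu_{ij}(\theta)=\max_s|\theta_{ijs}|$ and
$\mu_i(\theta)=\max_j\mu_{ij}(\theta)$. Let $Y$ be the set of those $\theta$ with $\|\theta\|=1$ for which each
maximum $\mu_{ij}(\theta)$ is attained by at least $b$ indices $s$.

There is a $\Z_2$-map $S^{b^3-1}\to Y$. Regard a point of $S^{b^3-1}$ as a $b\times b$ array of polynomials of degree
less than $b$, and evaluate each polynomial at $1,\dots,2b$. Replace its values by the nearest points of $[-a,a]$,
where $a$ is the $b$-th largest of their absolute values. A nonzero polynomial has $a>0$, so we may finally divide the
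whole array by its norm.

For given $\theta\in Y$, a random map $\kappa:[b]^2\to[2b]$ selects a maximizing index for every $(i,j)$ with
probability at least $2^{-b^2}$. There are at most $2^{2b^3}$ patterns of maximizing indices. By the union bound, some
family of $2b^32^{b^2}$ maps contains a suitable $\kappa$ for every $\theta$. For each $\theta\in Y$ choose
$i_0\in[b]$, a map $\iota:[b]\to[b]$, and $\kappa$ from this family such that for all $i,j$
\begin{equation}\label{eq:label}
  \mu_{i_0}(\theta)=1,\qquad \mu_{i,\iota(i)}(\theta)=\mu_i(\theta),\qquad
  |\theta_{i,j,\kappa(i,j)}|=\mu_{ij}(\theta).
\end{equation}
Call a position $t=(i,j,s)$ \emph{recorded} if $i=i_0$ or $j=\iota(i)$ or $s=\kappa(i,j)$. Let $\eps=1/20$. The
\emph{label} of $\theta$ consists of $i_0,\iota,\kappa$ and the numbers $\lfloor\theta_t/\eps\rfloor$ at the at most
$5b^2$ recorded positions. There are at most $e^{Cb^2}$ labels, and they are the nodes of $G$. Let $U_v$ be the open
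$\eps$-neighborhood in $Y$ of the set of points with label $v$, and join $u$ and $v$ if $U_u\cap-U_v\ne\emptyset$.

On $U_v$ the equations~\eqref{eq:label} for the label $v$ hold up to an error of $2\eps$. Moreover, each recorded
coordinate and each $\mu_{ij}$ varies on $U_v$ by at most $3\eps$. Suppose that there are points
\[
  x\in U_u\cap-U_v,\qquad y\in U_v\cap-U_w,\qquad z\in U_w\cap-U_u,
\]
where $u,v,w$ need not be distinct. Take $i=i_0$ from $u$, then $j=\iota(i)$ from $v$, and then $s=\kappa(i,j)$ from
$w$. All three labels record $t=(i,j,s)$. So $|x_t+y_t|$, $|y_t+z_t|$, and $|z_t+x_t|$ are at most $3\eps$, whence
$|y_t|\le\frac92\eps$. On the other hand,
\[
  |y_t|\ge\mu_{ij}(y)-2\eps\ge\mu_{ij}(x)-5\eps\ge\mu_i(x)-7\eps\ge1-9\eps>\tfrac92\eps .
\]
Thus $G$ has no loops and no triangles. We pull the cover back to $S^{b^3-1}$ and apply $(*)$.

For general $r$, take $r$ copies of this graph and all edges between different copies. Apply $(*)$ to the unit sphere
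of $(\R^{b^3})^r$. The set assigned to the node $v$ of the $i$-th copy consists of the points whose $i$-th component
is a positive multiple of a point in the pulled back set $U_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to bound $f=f(\ell,m,\omega)$ by each term separately. A single edge gives $f\ge2$. For $\ell\ge2$ the
graph $G_{\ell-2}$ of Lemma~\ref{lem:deg} has no $K_{\ell,\ell}$, so $f\ge\ell$. This also covers the second term if
$m<(2\ell)^{C_3}$. Otherwise we use Lemma~\ref{lem:cubes} with $g=3$ and $t=\lfloor\log m/(C_3\log(2\ell))\rfloor$.

If $m/\omega<e^C$, then $\lambda$ is bounded, and $K_\omega$ gives $f\ge\omega$. Otherwise we use
Lemma~\ref{lem:small} with $r=\lfloor\omega/2\rfloor$ and the largest $b$ such that $e^{Cb^2}\le m/\omega$. The graph
has fewer than $m$ nodes, and $\lambda=O(b^2)$. This gives the third term.
\end{proof}

\section{Equality in the $K_{\ell,m}$-Theorem}
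\label{sec:brooks}

\begin{theorem}\label{thm:brooks}
Let $m\ge\ell+3$, and let $G$ be a graph without a subgraph $K_{\ell,m}$. Then $\ind\Bx(G)=\ell+m-3$ if and only if
$G$ contains $K_{\ell+m-1}$.
\end{theorem}

Odd cycles show that this fails for $(\ell,m)=(1,3)$ and $(2,2)$. We do not know whether it fails for every
$\ell\ge2$ when $m=\ell+2$.

\begin{proof}
Put $n=\ell+m-1$. If $G$ contains $K_n$, then equality follows from $\ind\Bx(K_n)=n-2$ and~\eqref{eq:old}. Assume
that it does not. Recall that $\dim\Lo(G)\le n-2$. As long as some $(n-3)$-simplex lies in exactly one
$(n-2)$-simplex, collapse this pair and its image under $\CN$. We arrive at an invariant subcomplex $\mathsf K$ of the
same index. Let $Z$ be its set of $(n-2)$-simplices.

Let $\A=(A_1\subset\dots\subset A_{n-1})\in Z$. Then $|A_i|\ge i$ and $|\CN(A_i)|\ge n-i$. Since there is no
$K_{\ell,m}$, both $A_{m-1}$ and $\CN(A_\ell)$ have at most $m-1$ elements. So we can write
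\[
  A_i=\{a_1,\dots,a_i\}\ \text{ for } i\le m-1,\qquad
  \CN(A_i)=\{b_{i+1},\dots,b_n\}\ \text{ for } i\ge\ell .
\]
For each $i\in[n-1]$ some chain $s_i\A\in Z$ differs from $\A$ exactly in position $i$. It is unique: for $i\le m-2$
it arises by exchanging $a_i$ and $a_{i+1}$, and for $i\ge\ell+1$ by exchanging $b_i$ and $b_{i+1}$. The $s_i$ are
involutions of $Z$. The new $i$-th member depends only on the members in positions $i-1$, $i$, and $i+1$, so $s_i$
and $s_j$ commute for $|i-j|\ge2$. As $m\ge\ell+3$, every $i\le n-2$ satisfies $i+1\le m-2$ or $i\ge\ell+1$. Thus
$s_i$ and $s_{i+1}$ both permute the $a$'s or both permute the $b$'s, and $(s_is_{i+1})^3=1$. Hence the symmetric
group on $[n]$ acts on $Z$, with the transposition of $i$ and $i+1$ acting as $s_i$.

We claim that no orbit is invariant under $\CN$. Fix $\A\in Z$. The first member of a chain is not changed by
$s_2,\dots,s_{n-1}$. So there are nodes $u_1,\dots,u_n$ such that the first member of $\pi\A$ is
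$\{u_{\pi^{-1}(1)}\}$ for every permutation $\pi$. Likewise there are nodes $v_1,\dots,v_n$ such that the last member
of $\pi\A$ has common neighborhood $\{v_{\pi^{-1}(n)}\}$. It follows that $u_i$ and $v_j$ are adjacent whenever
$i\ne j$. If the orbit were invariant, then every $v_j$ would equal some $u_i$, and $i=j$ because $G$ has no loops.
The nodes $u_1,\dots,u_n$ would then form a $K_n$.

Since $\CN\circ s_i=s_{n-i}\circ\CN$, the involution permutes the orbits. Therefore $Z$ is the disjoint union of
$Z^+$ and $\CN(Z^+)$, where $Z^+$ is a union of orbits. Give the sign $+$ to the members of $Z^+$ and to their
$(n-3)$-faces, and the sign $-$ to the images of these simplices. This is consistent, because members of $Z$ with a
common $(n-3)$-face lie in one orbit. Give opposite signs to the two simplices in each remaining pair
$\{\sigma,\CN(\sigma)\}$. Send the barycenter of $\sigma$ to $\pm e_j\in\R^{n-2}$, with the sign of $\sigma$ and with
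$j=\min\{\dim\sigma+1,\,n-2\}$. Nested simplices never receive opposite vectors. We obtain a simplicial $\Z_2$-map
from the barycentric subdivision of $\mathsf K$ to the boundary of the cross-polytope in $\R^{n-2}$. Hence
$\ind\Bx(G)\le n-3=\ell+m-4$.
\end{proof}

\end{document}
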